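\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3.2cm,top=3.5cm,right=3.2cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dsep}{dsep}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Separation of minimal Green energy points]{A short proof of the separation of minimal Green energy points on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Criado del Rey proved that $N$ points minimizing the Green energy on a compact $n$--dimensional Riemannian manifold lie at mutual distance at least $cN^{-1/n}$. We prove this theorem with one explicit radial function and the second derivative test, without partial balayage or obstacle problems. The same argument gives his constants for the Compact Rank One Symmetric Spaces, and shows that the formula for these constants is valid on every compact manifold of nonnegative Ricci curvature, and asymptotically on every compact manifold.
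\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(\M,g)$ be a compact connected Riemannian manifold without boundary, of dimension $n\geq2$ and volume $V$. We write $d$ for the Riemannian distance and take $\Delta=-\operatorname{div}\nabla$, so that $\Delta f\leq0$ at a local minimum of a smooth function $f$. The Green's function $G(x,y)$ is the symmetric kernel, smooth for $x\neq y$, that has mean zero and solves
\begin{equation}\label{eq:green}
\Delta G(p,\cdot)=\delta_p-V^{-1}\vol .
\end{equation}
Its classical construction by a parametrix \cite[Theorem 4.13]{Aubin} shows that it is bounded below and has the Euclidean singularity: for each fixed $p$,
\begin{equation}\label{eq:pole}
\lim_{x\to p}\frac{G(p,x)}{\Phi(d(p,x))}=1,\qquad
\Phi(t)=\begin{cases}\dfrac{t^{2-n}}{n(n-2)\beta_n}&\text{if }n>2,\\[2ex]
-\dfrac{\log t}{2\pi}&\text{if }n=2,\end{cases}
\end{equation}
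where $\beta_n$ is the volume of the unit ball of $\R^n$. For a set $\omega_N=\{x_1,\dots,x_N\}$ of $N\geq2$ distinct points, the \emph{Green energy} \cite{BCC} and the \emph{separation distance} are
\[
E_G(\omega_N)=\sum_{i\neq j}G(x_i,x_j),\qquad \dsep(\omega_N)=\min_{i\neq j}d(x_i,x_j).
\]
Throughout, $\omega_N^*$ denotes any $N$--point minimizer of $E_G$. Disjoint balls cannot have total volume greater than $V$, so $\dsep(\omega_N)=O(N^{-1/n})$ for all configurations. A sequence of configurations that attains this order is called \emph{well--separated}.

On $\S^2$, minimizing $E_G$ is the same as minimizing the logarithmic energy. There well--separation is due to Rakhmanov, Saff and Zhou \cite{RSZ}, and Dragnev \cite{Dragnev} obtained the lower bound $2(N-1)^{-1/2}$ for the chordal distance. For Riesz energies see, among others, \cite{Dahlberg,BDS}.

For general $\M$, well--separation was proved by Criado del Rey \cite[Theorem 1.4]{Criado}. He first surrounds each point of $\omega_N^*$ by a \emph{harmonic ball} that contains none of the others. Harmonic balls are defined by an obstacle problem \cite{GR}, and the larger part of the work is to show that they contain geodesic balls of the right size. This takes a nondegeneracy theorem, a localization argument, an identification with the mean value sets of \cite{BBL,BH}, the estimates of \cite{LSW} and a rescaling. A separate computation of potentials is needed for the explicit constants on symmetric spaces. The recent proof of separation for greedy Green sequences by Bilyk, Kryvonos, Matzke and Saff \cite[Theorem 1.7]{BKMS} relies on the same results about harmonic balls.

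In Euclidean space there is a much shorter argument, due to Lieb (unpublished; see \cite[Theorem 4.5]{Rougerie}, and \cite{RNS,RS} for extensions). A point charge is screened exactly by a round ball of the uniform background, and the maximum principle keeps the other charges out of that ball. On a manifold the region that screens exactly is the harmonic ball. Our observation is that exact screening is not needed. A differential inequality suffices, and an explicit function of the distance satisfies it. The strategy below is thus Lieb's, while the radial function and its use as a barrier are familiar from the excess estimate of Abresch and Gromoll \cite{AG}.

For $p\in\M$ write $r=d(p,\cdot)$ and $H_p=-\Delta r$. These functions are smooth where $0<r<\inj(\M)$, the injectivity radius of $\M$, and $H_p$ is the mean curvature of the geodesic spheres around $p$.

\begin{definition}\label{def:profile}
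Let $0<R_0\leq\inj(\M)$. A smooth function $v:(0,R_0)\to(0,\infty)$ is an \emph{area profile} for $\M$ if
\[
\lim_{t\to0}\frac{v(t)}{t^{n-1}}=n\beta_n
\qquad\text{and}\qquad
H_p\leq\frac{v'(r)}{v(r)}\ \text{ on }B(p,R_0)\setminus\{p\}\text{ for every }p\in\M.
\]
We then set $W(t)=\int_0^tv(s)\,ds$.
\end{definition}

One should think of $v$ and $W$ as the volumes of spheres and balls in a rotationally symmetric model space. Our first result, proved in Section \ref{sec:barrier}, says that each point of a minimizer keeps the others out of a geodesic ball of model volume $V/(N-1)$.

\begin{theorem}\label{thm:main1}
Let $v:(0,R_0)\to(0,\infty)$ be an area profile for $\M$. If $p,q$ are distinct points of $\omega_N^*$ and $d(p,q)<R_0$, then
\[
W(d(p,q))\geq\frac{V}{N-1}.
\]
\end{theorem}

It only remains to choose $v$. Put
\[
C_\M=(V/\beta_n)^{1/n}.
\]
On a Compact Rank One Symmetric Space (CROSS) we can use the true volume of the geodesic spheres. In Section \ref{sec:cross} this gives the following result, which is \cite[Theorem 1.2]{Criado}. The sphere has diameter $\pi$ and the projective spaces have diameter $\pi/2$.

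\begin{theorem}\label{thm:main2}
If $\M$ is a CROSS, then $\dsep(\omega_N^*)\geq C_\M(N-1)^{-1/n}$ for all $N\geq2$, and $C_\M$ takes the following values.
\begin{center}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$\M$ & $\S^n$ & $\mathbb{RP}^n$ & $\mathbb{CP}^m$ & $\mathbb{HP}^m$ & $\mathbb{OP}^2$\\
\hline
$n$ & $n$ & $n$ & $2m$ & $4m$ & $16$\\
\hline
$C_\M^{\,n}$ & $\frac{n\sqrt\pi\,\Gamma(n/2)}{\Gamma((n+1)/2)}$ & $\frac{n\sqrt\pi\,\Gamma(n/2)}{2\,\Gamma((n+1)/2)}$ & $1$ & $\frac1{2m+1}$ & $\frac1{165}$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

On an arbitrary manifold, $v(t)=n\beta_nt^{n-1}e^{Kt}$ is an area profile for large $K$. This yields the main theorem of \cite{Criado}, together with information on the constant.

\begin{theorem}\label{thm:main3}
There is a constant $c>0$, depending only on $\M$, such that
\[
\dsep(\omega_N^*)\geq cN^{-1/n}\qquad\text{for all }N\geq2.
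\]
Moreover, $\liminf_{N\to\infty}N^{1/n}\dsep(\omega_N^*)\geq C_\M$.
\end{theorem}

The proof is in Section \ref{sec:general}, where we also show that the inequality of Theorem \ref{thm:main2} holds whenever $\Ric\geq0$. Harmonic balls play no role in any of this. To cover all three main results of \cite{Criado}, we derive his statement about them directly from their definition in Section \ref{sec:harmonic}.

\section{A radial barrier and the areas of influence of minimal Green energy points}\label{sec:barrier}

Fix an area profile $v$ and a radius $0<R<R_0$. Define
\begin{equation}\label{eq:psi}
\psi(t)=\int_t^R\left(1-\frac{W(s)}{W(R)}\right)\frac{ds}{v(s)}\quad\text{for }0<t<R,\qquad \psi(t)=0\quad\text{for }t\geq R.
\end{equation}
This is the potential, in the model space, of a unit point charge screened by a uniformly charged ball of radius $R$. It is continuous on $(0,\infty)$, and $\psi>0$ and $\psi'<0$ on $(0,R)$.

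\begin{lemma}\label{lem:barrier}
We have $\psi(t)/\Phi(t)\to1$ as $t\to0$. Moreover, for every $p\in\M$,
\[
-\Delta\big(\psi(r)\big)\geq\frac1{W(R)}\qquad\text{on }B(p,R)\setminus\{p\}.
\]
\end{lemma}

\begin{proof}
On $(0,R)$ we have $v\psi'=W/W(R)-1$, while $\Phi'(t)=-1/(n\beta_nt^{n-1})$. Hence $\psi'/\Phi'\to1$ as $t\to0$, and l'H\^opital's rule gives the first claim. For the second, use $|\nabla r|=1$, $\psi'<0$ and $H_p\leq v'/v$:
\[
-\Delta\big(\psi(r)\big)=\psi''+H_p\psi'\geq\psi''+\frac{v'}{v}\psi'=\frac{(v\psi')'}{v}=\frac1{W(R)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $P=\omega_N^*\setminus\{q\}$ and $U=\sum_{z\in P}G(z,\cdot)$. Moving $q$ to a point $x\notin P$ changes the energy by $2(U(x)-U(q))$. From this and \eqref{eq:green},
\begin{equation}\label{eq:U}
U\geq U(q)\qquad\text{and}\qquad\Delta U=-\frac{N-1}{V}\qquad\text{on }\M\setminus P.
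\end{equation}

Suppose that $W(d(p,q))<V/(N-1)$. Then we can choose $R\in(d(p,q),R_0)$, and after it $\theta\in(0,1)$, such that
\begin{equation}\label{eq:theta}
\frac{\theta}{W(R)}>\frac{N-1}{V}.
\end{equation}
With $r=d(p,\cdot)$ and $\psi$ as in \eqref{eq:psi}, consider the continuous function
\[
F=U-\theta\psi(r)\qquad\text{on }\M\setminus P.
\]
By \eqref{eq:pole}, $F$ tends to $+\infty$ at each point of $P\setminus\{p\}$. It does so at $p$ as well, since there $F=(1-\theta+o(1))\Phi(r)$ by \eqref{eq:pole} and Lemma \ref{lem:barrier}. Thus $F$ attains its minimum at some $y\in\M\setminus P$.

Since $\psi(r(q))>0$, we have
\[
F(y)\leq F(q)<U(q)\leq U(y).
\]
So $\psi(r(y))>0$, which means that $y\in B(p,R)\setminus\{p\}$. In particular $F$ is smooth near its minimum point $y$, and therefore $\Delta F(y)\leq0$. But \eqref{eq:U}, Lemma \ref{lem:barrier} and \eqref{eq:theta} give
\[
\Delta F(y)\geq-\frac{N-1}{V}+\frac{\theta}{W(R)}>0,
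\]
a contradiction.
\end{proof}

The next two remarks are not needed for the proofs of the theorems.

\begin{remark}
No uniformity in \eqref{eq:pole} was used. In fact it is enough to know that $G(p,\cdot)-\psi(r)$ is bounded below for each $p$, and this follows from \eqref{eq:green} and $\inf G>-\infty$. To see it, let $h=-\Delta(\psi(r))\geq0$ on $B(p,R)\setminus\{p\}$ and $h=0$ elsewhere. We have $\psi(R)=\psi'(R)=0$, and as $\eps\to0$ we have $\eps^{n-1}\psi(\eps)\to0$ and $n\beta_n\eps^{n-1}\psi'(\eps)\to-1$. Green's identity on $\{\eps<r<R\}$ then gives $\int h=1$ and $\Delta(\psi(r))=\delta_p-h\vol$ as distributions. So $G(p,\cdot)-\psi(r)$ has the same Laplacian as $\int G(z,\cdot)h(z)\,d\!\vol(z)\geq\inf G$, and the two differ by a constant.
\end{remark}

\begin{remark}
Minimality entered only through \eqref{eq:U}. In a greedy sequence, each $x_\ell$ minimizes the potential of $x_1,\dots,x_{\ell-1}$, so the same proof gives $W(d(x_j,x_\ell))\geq V/(\ell-1)$ whenever $j<\ell$ and $d(x_j,x_\ell)<R_0$. Hence Theorems \ref{thm:main1}--\ref{thm:main3} also hold for the first $N$ terms of such a sequence, which recovers \cite[Theorem 1.7]{BKMS}.
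\end{remark}

\section{Separation distance for symmetric spaces}\label{sec:cross}

To find area profiles we compute $H_p$ in polar coordinates. For a unit vector $\xi\in T_p\M$ and $0\leq t<\inj(\M)$, let $J(\xi,t)$ be the Jacobian determinant of $\exp_p$ at $t\xi$, that is, $\sqrt{|g|}$ in normal coordinates. The volume element is $t^{n-1}J(\xi,t)\,dt\,d\xi$, and $H_p$ is the divergence of $\partial_t$. Hence, for $t>0$,
\begin{equation}\label{eq:H}
H_p(\exp_pt\xi)=\partial_t\log\big(t^{n-1}J(\xi,t)\big)=\frac{n-1}{t}+\partial_t\log J(\xi,t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We use the classical description of the geometry of a CROSS \cite[Chapter 3]{Besse}: its injectivity radius equals its diameter $D$, and
\[
t^{n-1}J(\xi,t)=\sin^{n-1}t\,\cos^{k-1}t\qquad(0<t<D).
\]
Here $k=1$ for the sphere, and $k=1,2,4,8$ for the projective spaces over $\R$, $\mathbb{C}$, $\mathbb{H}$, $\mathbb{O}$. By \eqref{eq:H}, $v(t)=n\beta_n\sin^{n-1}t\cos^{k-1}t$ is an area profile on $(0,D)$. The corresponding $W(t)$ is the volume of a geodesic ball of radius $t$, and $W(D)=V$.

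Let $s=\dsep(\omega_N^*)$. Then $W(s)\geq V/(N-1)$, by Theorem \ref{thm:main1} if $s<D$ and trivially if $s=D$. Since $v(t)\leq n\beta_nt^{n-1}$, we conclude that
\begin{equation}\label{eq:cross}
\beta_ns^n\geq W(s)\geq\frac{V}{N-1},
\end{equation}
which is the stated inequality. Finally, for the projective spaces,
\[
C_\M^{\,n}=\frac{W(\pi/2)}{\beta_n}=n\int_0^{\pi/2}\sin^{n-1}t\,\cos^{k-1}t\,dt=\frac{\Gamma(\frac n2+1)\,\Gamma(\frac k2)}{\Gamma(\frac{n+k}2)}.
\]
Taking $k=1,2,4,8$ gives the last four entries of the table, and the entry for $\S^n$ is twice that for $\mathbb{RP}^n$.
\end{proof}

\begin{remark}
On $\S^2$ we have $W(d(x,y))=\pi\|x-y\|^2$, so the second inequality in \eqref{eq:cross} is exactly Dragnev's bound $\|x-y\|\geq2(N-1)^{-1/2}$.
\end{remark}

\section{Separation distance in the general case}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let $R_0=\inj(\M)/2$. The function $J(\xi,t)$ is smooth and positive for $\xi$ in the unit tangent bundle of $\M$ and $0\leq t\leq R_0$. This set is compact, so $\partial_t\log J\leq K$ on it for some $K\geq0$. By \eqref{eq:H},
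\[
v(t)=n\beta_nt^{n-1}e^{Kt}
\]
is an area profile on $(0,R_0)$, and clearly $W(t)\leq\beta_nt^ne^{Kt}$. By Theorem \ref{thm:main1}, the number $s=\dsep(\omega_N^*)$ satisfies
\begin{equation}\label{eq:general}
s\geq R_0\qquad\text{or}\qquad s\geq C_\M\,e^{-Ks/n}(N-1)^{-1/n}.
\end{equation}
In both cases $s\geq cN^{-1/n}$ with $c=\min\{R_0,\,C_\M e^{-KR_0/n}\}$. As $N\to\infty$ we have $s\to0$, so \eqref{eq:general} also gives $\liminf N^{1/n}s\geq C_\M$.
\end{proof}

This completes the proof of the main theorem. With one more standard tool, the injectivity radius and the constant $K$ can be replaced by a lower bound on the Ricci curvature.

\begin{proposition}\label{prop:ricci}
Suppose that $\Ric\geq(n-1)\kappa g$ with $\kappa\leq0$. Let $W(t)$ be the volume of a ball of radius $t$ in the simply connected $n$--dimensional space form of curvature $\kappa$. Then $W(\dsep(\omega_N^*))\geq V/(N-1)$ for all $N\geq2$. In particular, if $\Ric\geq0$, then
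\[
\dsep(\omega_N^*)\geq C_\M(N-1)^{-1/n}.
\]
\end{proposition}

\begin{proof}
Let $v=W'$. We use the Laplacian comparison theorem in Calabi's form \cite{Calabi} (see also \cite[Section 7.1]{Petersen}): given $y\neq p$ and $\eps>0$, there is a smooth function $\rho$ near $y$ such that
\[
\rho\geq r,\qquad\rho(y)=r(y),\qquad|\nabla\rho|=1,\qquad-\Delta\rho(y)\leq\frac{v'(r(y))}{v(r(y))}+\eps .
\]
Repeat the proof of Theorem \ref{thm:main1} with this $v$ and $R_0=\infty$. Only the continuity of $r$ is needed to obtain a minimum point $y$ of $F$ with $0<r(y)<R$. Since $\psi$ is nonincreasing, the smooth function $\widetilde F=U-\theta\psi(\rho)$ satisfies $\widetilde F\geq F$ near $y$, with equality at $y$. So $y$ is a local minimum of $\widetilde F$, and the computation in Lemma \ref{lem:barrier} gives
\[
0\geq\Delta\widetilde F(y)\geq-\frac{N-1}{V}+\frac{\theta}{W(R)}-\theta\eps\,|\psi'(r(y))|.
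\]
For small $\eps$ this contradicts \eqref{eq:theta}.
\end{proof}

\section{Harmonic balls}\label{sec:harmonic}

We recall the definition from \cite{GR} and \cite[Definition 2.2]{Criado}. For $p\in\M$ and $0<a<V$, the functional
\[
I(u)=\int_\M|\nabla u|^2-2(1-a/V)\,u
\]
has a unique minimizer $u_a$ among the functions $u\in W^{1,2}(\M)$ with $u\leq aG(p,\cdot)$, and $u_a$ is continuous. The \emph{harmonic ball} is the set $B^h(p,a)=\{u_a<aG(p,\cdot)\}$.

The following is \cite[Theorem 1.1]{Criado}. We take $N\geq3$ so that $V/(N-1)$ lies in the range where harmonic balls are defined. The function $f$ in the proof is the one used in \cite{Criado}. A truncation replaces the appeal made there to the theory of partial balayage.

\begin{theorem}
If $N\geq3$ and $p,q$ are distinct points of $\omega_N^*$, then $q\notin B^h\big(p,\frac V{N-1}\big)$.
\end{theorem}

\begin{proof}
Let $a=V/(N-1)$ and $Q=\omega_N^*\setminus\{p,q\}$. With $U$ as in \eqref{eq:U}, put
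\[
f=aU(q)-a\sum_{z\in Q}G(z,\cdot).
\]
By \eqref{eq:U}, $f\leq aG(p,\cdot)$, with equality at $q$. Away from $Q$ the function $f$ is smooth and $\Delta f=a(N-2)/V=1-a/V$. At the points of $Q$ it tends to $-\infty$.

Hence $\eta=\max\{f-u_a,0\}$ is continuous, vanishes near $Q$ and belongs to $W^{1,2}(\M)$, and $u_a+\eta\leq aG(p,\cdot)$. Almost everywhere on $\{\eta>0\}$ we have $\nabla u_a=\nabla f-\nabla\eta$, and $\nabla\eta=0$ almost everywhere else. Integrating by parts,
\[
I(u_a+\eta)-I(u_a)=2\int_\M\big(\Delta f-(1-a/V)\big)\eta-\int_\M|\nabla\eta|^2=-\int_\M|\nabla\eta|^2\leq0.
\]
The minimizer is unique, so $\eta=0$. Thus $u_a(q)\geq f(q)=aG(p,q)$, that is, $q\notin B^h(p,a)$.
\end{proof}

\end{document}
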